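\documentclass[11pt]{amsart}
\usepackage{amssymb}

\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\C{{\mathbf C}}
\def\P{{\mathbf P}}
\def\e{{\mathbf e}}
\def\Sn{{\mathbf S}_n}
\def\An{{\mathbf A}_n}
\def\Gal{\mathrm{Gal}}
\def\End{\mathrm{End}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\PGL{\mathrm{PGL}}
\def\M{\mathrm{M}}
\def\MC{\mathrm{MC}}
\def\ang{\mathrm{ang}}
\def\EE{{\mathcal E}}
\def\FF{{\mathcal F}}
\def\KK{{\mathcal K}}
\def\MM{{\mathcal M}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{exs}[thm]{Examples}
\newtheorem{rem}[thm]{Remark}

\title[Cyclic covers of arbitrary degree]
{Cyclic covers of arbitrary degree, large Galois groups and endomorphisms of jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f(x)$ be a polynomial of degree $n\ge 5$ over a field of characteristic
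zero, with Galois group $\Sn$ or $\An$. By theorems of Zarhin and Xue, if $N$ is
a prime power then the endomorphism algebra of the jacobian of $y^N=f(x)$ is
generated by the deck transformations. We prove that this property characterizes
prime powers: for every other $N$ it fails over $\Q$ in all large degrees.

We then compute the endomorphism algebra for every $N$, under the same Galois
hypothesis, when $n\ge7$ and $f$ is linear in a transcendental parameter. Extra
endomorphisms exist exactly when the corresponding pencil is spanned by an $a$th
power and a $b$th power, where $a,b>1$ are coprime divisors of $N$.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, $N\ge 2$ is an integer and $\zeta_d$ denotes a primitive $d$th root
of unity. Let $K$ be a field of characteristic zero with algebraic closure
$K_a$. For an abelian variety $A$ over $K_a$, let $\End(A)$ be its ring of
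$K_a$-endomorphisms and put $\End^0(A)=\End(A)\otimes\Q$.

Take a separable polynomial $f(x)\in K[x]$ of degree $n\ge5$, with Galois group
$\Gal(f)\subset\Sn$. Denote by $C_{f,N}$ the smooth projective curve with affine
equation
$$y^N=f(x)$$
and by $J(C_{f,N})$ its jacobian. The deck transformation
$\delta_N:(x,y)\mapsto(x,\zeta_Ny)$ generates a subalgebra
$$\Q[\delta_N]\cong\prod_{d\mid N,\ d>1}\Q(\zeta_d)$$
of $\End^0(J(C_{f,N}))$. We study the equality
\begin{equation}\label{star}
\End^0(J(C_{f,N}))=\Q[\delta_N].
\end{equation}
It is known to hold when $N$ is a prime power and $\Gal(f)$ is $\Sn$ or $\An$
(see Remark \ref{history}). Our first result determines all exponents for which
this Galois criterion is valid. For coprime integers $a,b>1$, let $X_{a,b}$ be
the smooth projective model of $U^a+V^b=1$. It has genus $(a-1)(b-1)/2$.

\begin{thm}\label{exponents}
The following conditions on $N$ are equivalent.
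\begin{itemize}
\item[(i)] $N$ is a prime power.
\item[(ii)] The equality \eqref{star} holds for all $K$ and all $f$ of degree
$n\ge5$ with $\Gal(f)=\Sn$ or $\An$.
\item[(iii)] For infinitely many $n$, the equality \eqref{star} holds for all
$f\in\Q[x]$ of degree $n$ with $\Gal(f)=\Sn$.
\end{itemize}
More precisely, suppose that $N$ is divisible by coprime integers $a,b>1$. Then
for every $n\ge5$ with $n>(a-1)^2b$ there is $f\in\Q[x]$ of degree $n$ with
$\Gal(f)=\Sn$ such that $C_{f,N}$ maps onto $X_{a,b}$ and \eqref{star} fails.
\end{thm}

Our second result extends the criterion to all $N$ for polynomials that are
linear in a parameter, and finds all exceptions. Let $k$ be a field of
characteristic zero and let $g,h\in k[x]$ be coprime. The nonzero elements of
$k_ag+k_ah$, taken up to scalars, are the \emph{members} of the pencil spanned
by $g$ and $h$. The \emph{index} of a member is the largest divisor $m$ of $N$
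such that the member is an $m$th power in $k_a[x]$.

\begin{thm}\label{pencil}
Let $K=k(t)$ be the rational function field and $f(x)=g(x)-th(x)$. Suppose that
$f$ has degree $n\ge7$ and that $\Gal(f)=\Sn$ or $\An$. Let $N\ge2$ be arbitrary.
Then at most two members of the pencil have index $>1$.
\begin{itemize}
\item[(i)] If at most one member has index $>1$, then
$$\End^0(J(C_{f,N}))=\Q[\delta_N]\cong\prod_{d\mid N,\ d>1}\Q(\zeta_d).$$
\item[(ii)] If two members have indices $a,b>1$, then $a$ and $b$ are coprime and
$$\End^0(J(C_{f,N}))\cong\End^0(J(X_{a,b}))\times\prod_{d\mid N,\ d>1}\Q(\zeta_d).$$
\end{itemize}
\end{thm}

No condition is imposed on the singular members of the pencil. The bound $n\ge7$
is optimal (Example \ref{small}).

\begin{rem}\label{history}
The implication (i)$\Rightarrow$(ii) of Theorem \ref{exponents} is not new.
Zarhin proved it for prime $N$ in \cite{ZarhinMRL,ZarhinCamb}, and for $N=p^r$
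with $p\nmid n$ or $N\mid n$ in \cite{ZarhinPower}; a gap for $n=5$ was filled in
\cite{ZarhinCentral}. Xue \cite[Theorem 1.1]{Xue} treated the remaining degrees.
For prime powers, smaller Galois groups are considered in
\cite{ZarhinMZ,ZarhinCentral}. These papers use the Galois action on the kernel
of $1-\zeta_N$ in the new part of the jacobian. When $N$ is not a prime power,
$1-\zeta_N$ is a unit and this kernel is zero. For general $N$ prime to $n$, Wang,
Xue and Yu \cite{WXY} described the Tate modules of $J(C_{f,N})$ as modules over
$\Z[\delta_N]$.
\end{rem}

\begin{exs}
Let $n\ge7$.
\begin{enumerate}
\item Let $f=g(x)-t$ have Galois group $\Sn$ or $\An$; for instance,
$f=x^n-x-t$ \cite[\S4.4]{Serre}. The member $1$ has index $N$, so case (ii)
cannot occur. Thus \eqref{star} holds for every $N$.
\item Let $f=x^n-t(x+1)^{n-1}$. The inertia groups are generated by an $n$-cycle,
an $(n-1)$-cycle and a transposition, so $\Gal(f)=\Sn$. Here \eqref{star} holds if
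and only if $N$ is prime to $n$ or prime to $n-1$.
\end{enumerate}
\end{exs}

\begin{rem}
Theorem \ref{exponents} has a classical model. Zariski \cite{Zariski} showed that
cyclic multiple planes of prime power degree with irreducible branch curve are
regular. The branch curves $u^a+v^b=0$, studied by Zariski and Oka \cite{Oka},
give irregular ones of other degrees; see also \cite{ACL}. Our examples take
their shape from these curves. The proof of Theorem \ref{pencil} combines Katz's
middle convolution \cite{Katz}, Zarhin's use of multiplicities on differentials
\cite{ZarhinCamb,ZarhinMZ}, and a theorem of Frobenius and Blichfeldt. The step
that connects them is Theorem \ref{local}, which bounds the eigenvalues of local
monodromy on endomorphisms. It rests on the familiar relation between monodromy
and the growth of integrals (cf.\ \cite{Varchenko}).
\end{rem}

\begin{rem}
When $N$ is not a prime power, we classify the exceptions to \eqref{star} only
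for the polynomials of Theorem \ref{pencil}. We do not classify them for
polynomials with algebraic coefficients.
\end{rem}

\section{Roots of unity and finite linear groups}
For real $\nu$ put $\e(\nu)=\exp(2\pi\sqrt{-1}\,\nu)$, and let $\{\nu\}$ be the
fractional part of $\nu$. The \emph{angle} $\ang(\omega)$ of $\omega=\e(\nu)$ is
the distance from $\nu$ to $\Z$. Denominators of rational numbers are taken in
lowest terms.

\begin{lem}\label{roots}
Let $\omega$ be a root of unity.
\begin{itemize}
\item[(i)] If $\omega\ne1$ and all its conjugates over $\Q$ have angle $<2/7$,
then $\omega$ has order $4$ or $6$.
\item[(ii)] If $6\mid L$ and all conjugates of $\omega$ over $\Q(\zeta_L)$ have
angle $<1/4$, then $\omega^L=1$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The order $M$ of $\omega$ exceeds $2$. The largest angle of a conjugate is
$\frac12-\frac1{2M}$ for odd $M$, is $\frac12-\frac1M$ for $4\mid M$, and is
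$\frac12-\frac2M$ otherwise. This is below $2/7$ only for $M=4,6$.

(ii) Let $M$ be the least common multiple of $L$ and the order of $\omega$.
Suppose that a prime $p$ divides $M/L$. Then $\omega^{M/p}$ has order $p$, so the
numbers $\omega^{1+jM/p}$, $0\le j<p$, form a regular $p$-gon. Those with
$p\nmid1+jM/p$ are conjugates of $\omega$ over $\Q(\zeta_L)$. This excludes at
most one vertex, and none if $p\le3$. The remaining vertices do not all have
positive real part, a contradiction.
\end{proof}

\begin{lem}\label{gap}
Let $n\ge7$, and let $d>1$ be an integer that is not a prime power. Let $s$ be
the least rational number with denominator $d$ that exceeds $1/n$. Then either
$s-1/n\le1/6$, or $n\le d$ and $s$ is one of $3/10$, $5/12$, $5/18$, $7/30$.
\end{lem}

\begin{proof}
If $d<n$ then $s=1/d\le1/6$. Let $d\ge n$, and let $i_0\le d/n<i_1$ be
consecutive among the positive integers prime to $d$. Then $s=i_1/d$ and
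$s-1/n\le(i_1-i_0)/d$.

Let $r$ be the number of primes dividing $d$. By Kanold's theorem \cite{Kanold},
any $2^r$ consecutive integers include one prime to $d$. So we are done if
$d\ge6\cdot2^r$. This leaves
$$d=10,\ 12,\ 14,\ 15,\ 18,\ 20,\ 21,\ 22,\ 30,\ 42.$$
Since $i_0\le d/7$, we have $i_1-i_0\le2$ for $d=14,15,20,21,22$, and
$i_1-i_0\le6$ for $d=42$. These differences are below $d/6$. For $d=10,12,18,30$
we have $i_0=1$ and $i_1=3,5,5,7$ respectively.
\end{proof}

The next statement goes back to Frobenius \cite{Frobenius} and Blichfeldt
\cite{Blichfeldt}. We need the strict inequality, so we recall the commutator
argument.

\begin{lem}\label{arc}
Let $G\subset\GL_m(\C)$ be finite, irreducible and primitive, and let $R\in G$ be
non-scalar. Then some quotient of two eigenvalues of $R$ has angle $>1/6$.
\end{lem}

\begin{proof}
Suppose not. We may assume that $G$ is unitary. The eigenvalues $\rho_j$ of $R$
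lie on an arc of length $\pi/3$. Hence $|\rho_j-\rho_l|\le1$, and
$\|R-\rho\|\le1/2$ in the operator norm, where $\rho$ is the midpoint of the
chord. Note that $|\rho|>1/2$.

Let $Q_0$ be a conjugate of $R$ in $G$, and put $Q_{i+1}=RQ_iR^{-1}Q_i^{-1}$. For
every scalar $\beta$,
$$\|Q_{i+1}-1\|=\|RQ_i-Q_iR\|\le2\|R-\rho\|\,\|Q_i-\beta\|.$$
So $\|Q_i-1\|\le1/2$ for $i\ge1$. In particular no $Q_i$ with $i\ge0$ sends a
nonzero vector to an orthogonal one.

Write $Q_i=(q_{jl})$ in an orthonormal eigenbasis of $R$. Then $RQ_i-Q_iR$ has
entries $(\rho_j-\rho_l)q_{jl}$. Thus $Q_{i+1}-1$ has smaller Hilbert--Schmidt
norm than $Q_i-1$, unless all $q_{jj}=1$, that is, unless $Q_i=1$. Since $G$ is
finite, $Q_i=1$ for large $i$.

If $R$ commutes with $Q_{i+1}$, it commutes with $Q_iRQ_i^{-1}$. These two
operators have the same eigenvalue on each common eigenvector $z$, since
otherwise $z$ and $Q_i^{-1}z$ would be orthogonal. So they are equal, and $R$
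commutes with $Q_i$. By descending induction $R$ commutes with $Q_0$. Hence the
conjugates of $R$ generate an abelian normal subgroup. By Clifford's theorem and
primitivity it consists of scalars, a contradiction.
\end{proof}

\section{Cyclic covers and their differentials}
In this section $f\in\C[x]$ is separable of degree $n\ge5$, and
$\zeta_N=\e(1/N)$. Put $S=\{1/N,\dots,(N-1)/N\}$. We have
$$H^1(C_{f,N},\C)=\bigoplus_{s\in S}H_s,$$
where $\delta_N^*$ acts on $H_s$ as $\e(-s)$. For $s=i/N$ write $f^{-s}=y^{-i}$.
A meromorphic differential with eigenvalue $\e(-s)$ has the form $P(x)f^{-s}dx$
with $P$ rational, and it is holomorphic exactly when it is square integrable.
Therefore
\begin{equation}\label{forms}
H_s^{1,0}=\{P(x)f^{-s}dx\mid P\in\C[x],\ \deg P<ns-1\},\qquad
n_s:=\dim H_s^{1,0}=\lceil ns\rceil-1.
\end{equation}
Also $\dim H_s^{0,1}=n_{1-s}$. So $\dim H_s$ is $n-2$ if $ns\in\Z$, and $n-1$
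otherwise.

\begin{lem}\label{torus}
Let $a,b>1$ be coprime divisors of $N$. Suppose that $f=\alpha u^a+\beta v^b$,
where $\alpha,\beta\in\C^*$ and $u,v\in\C[x]$ are nonconstant. Then
$$U=uf^{-1/a},\qquad V=vf^{-1/b}$$
define a nonconstant map $\pi$ from $C_{f,N}$ to the smooth projective model
$X\cong X_{a,b}$ of $\alpha U^a+\beta V^b=1$. Moreover
$\pi^*H^1(X,\C)=\bigoplus_s Z_s$ with $Z_s\subset H_s$, and the following hold.
\begin{itemize}
\item[(i)] $Z_s$ is a line if $s\equiv i/a+j/b \bmod\Z$ for some $0<i<a$ and
$0<j<b$, and is zero otherwise. This line has type $(1,0)$ if $s=i/a+j/b$, and
type $(0,1)$ if not.
\item[(ii)] $J(X)$ is of CM-type, and \eqref{star} fails.
\end{itemize}
\end{lem}

\begin{proof}
The function $V^b=v^b/f$ is nonconstant because $f$ is separable. The forms
$U^{i-1}V^{j-b}dU$ with $i,j\ge1$ and $i/a+j/b<1$ are a basis of $H^{1,0}(X)$.
Such a form pulls back into $H_{i/a+j/b}$. Together with complex conjugation this
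gives (i). The group $\mu_a\times\mu_b$ acts on $H^1(X,\C)$ through distinct
characters, so $J(X)$ is of CM-type. Finally, $\pi^*\pi_*$ has rank one on
$H_{1/a+1/b}$, whereas $\Q[\delta_N]$ acts there by scalars.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exponents}]
By Remark \ref{history}, (i) implies (ii), and (ii) clearly implies (iii). It
remains to prove the last assertion of the theorem, which shows that (iii)
implies (i).

Put $r=\lceil n/(ab)\rceil$. Then $n>(a-1)br$. For $r\le a-1$ this follows from
$n>(a-1)^2b$, and for $r\ge a$ from $n>ab(r-1)$. So $j=n-(a-1)br$ satisfies
$1\le j\le br$.

Let $v=x^{ar}+1$, and let $u_0\in\Q[x]$ be the polynomial part of the Laurent
series
$$\eta=x^{br}(1+x^{-ar})^{b/a}\in\Q((1/x)).$$
With indeterminates $t_0,\dots,t_j$, put
$$u=u_0+t_0+t_1x+\dots+t_jx^j,\qquad
F=u^a-v^b=\prod_{\xi^a=1}(u-\xi\eta).$$
The factor with $\xi=1$ has degree $j$ in $x$, and each other factor has degree
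$br$. Hence $\deg F=n$.

The affine curve $y^a=v(x)^b$ is irreducible over $\C$, since $v^b$ has a zero
of order prime to $a$. Embed it in affine $(j+1)$-space by
$$(z_1,\dots,z_{j+1})=(x,\dots,x^j,u_0(x)-y).$$
The image lies in no hyperplane, because $y\notin\C(x)$. Its intersection with
the generic hyperplane $t_0+t_1z_1+\dots+t_jz_j+z_{j+1}=0$ is given by $y=u(x)$
and $F(x)=0$. Now a generic hyperplane meets an irreducible nondegenerate complex
curve in $\P^{j+1}$ transversally, and the monodromy group of the intersection is
the full symmetric group \cite[Ch.~III, \S1]{ACGH}. Thus $F$ is separable, with
Galois group $\Sn$ over $\C(t_0,\dots,t_j)$ and hence over $\Q(t_0,\dots,t_j)$.

By Hilbert's irreducibility theorem we can specialize the $t_i$ in $\Q$ while
keeping the Galois group and the degrees of $F$ and $u$. Lemma \ref{torus}
applies to the resulting polynomial.
\end{proof}

\section{Pencils and monodromy}
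From now on $f=g-th$ satisfies the hypotheses of Theorem \ref{pencil}. We may
assume that $k=\C$. Indeed, we may replace $k$ by the subfield generated by the
coefficients and embed that in $\C$. The Galois group over $\C(t)$ is then a
transitive normal subgroup of $\Sn$ or $\An$, so it contains $\An$. A change of
basis of the pencil multiplies $f$ by an element of $\C(t)^*$ and changes $t$ by
a M\"obius transformation. So we may also assume that $\deg h<\deg g=n$.

Put $\phi=g/h:\P^1\to\P^1$. The members of the pencil are $f_c=g-ch$ for $c\in\C$,
and $f_\infty=h$. They are pairwise coprime. Let $\Sigma\subset\C$ be the finite
set of $c$ for which $f_c$ has a multiple root, and let $e_c$ be the largest
multiplicity of a root of $f_c$. Put $B=\C\setminus\Sigma$. The group
$\Pi=\pi_1(B)$ is generated by loops $\gamma_c$ around the points $c\in\Sigma$.
Over $B$ the map $\phi$ is an unramified covering with monodromy group $\Gal(f)$.

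\begin{lem}\label{powers}
No two members are $m$th powers for the same $m>1$. At most two members have
index $>1$.
\end{lem}

\begin{proof}
The extension $\C(x)/\C(\phi)$ is not Galois and has no proper intermediate
fields. So it contains no nontrivial Galois extension of $\C(\phi)$. If two
members were $m$th powers, then $\C(\phi)=\C(\psi^m)$ for some $\psi\in\C(x)$, and
$\C(\psi)$ would be such an extension.

Suppose that three members $f_{c_i}$ have indices $m_i>1$. These are pairwise
coprime. The three fibres of $\phi$ contain at most $1+\sum n/m_i$ points in
all, so the Hurwitz formula gives $\sum1/m_i>1$. Hence the $m_i$ are $2,3,5$. Let
$\P^1\to\P^1$ be the icosahedral Galois cover with ramification index $m_i$ over
$c_i$. Its normalized pullback under $\phi$ is unramified over the simply
connected line $\C$. So $\phi$ factors through this cover, which is again
impossible.
\end{proof}

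This proves the first assertion of Theorem \ref{pencil} and the coprimality in
(ii).

The curves $C_{f_t,N}$, $t\in B$, form a smooth projective family, and the spaces
$H_s$ form local systems on $B$. In case (ii) of Theorem \ref{pencil}, the two
members $u^a$ and $v^b$ are nonconstant, since a constant has index $N$. We have
$f_t=\alpha(t)u^a+\beta(t)v^b$, where $\alpha$ and $\beta$ do not vanish on $B$.
So Lemma \ref{torus} gives local subsystems $Z_s\subset H_s$. In case (i) put
$Z_s=0$.

The hermitian form $\sqrt{-1}\int\xi\wedge\bar\xi'$ on $H_s$ is flat. It is
positive on $H_s^{1,0}$ and negative on $H_s^{0,1}$, and these subspaces are
orthogonal. Let $W_s$ be the orthogonal complement of $Z_s$, and put
$w_s=\dim W_s^{1,0}$. Then $H_s=Z_s\oplus W_s$, and
\begin{equation}\label{ws}
ns-2\le w_s<ns,\qquad w_s=0\iff s\le1/n.
\end{equation}
Indeed, $w_s=n_s$ unless $Z_s$ is a line of type $(1,0)$. In that case
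$s\ge1/a+1/b>2/n$, so $w_s=n_s-1\ge1$.

\begin{lem}\label{induced}
Let $\MM$ be a rank one local system with finite monodromy on $\phi^{-1}(B)$.
Then $\phi_*\MM$ is either irreducible, or the direct sum of a system of rank one
and an irreducible system.
\end{lem}

\begin{proof}
The monodromy group consists of unitary monomial matrices and permutes the
coordinate lines $3$-transitively. A matrix commuting with it has constant
diagonal and is determined by its entries in positions $(1,1)$ and $(1,2)$. So
the commutant has dimension at most $2$.

If the dimension is $2$, the commutant contains a nonzero hermitian matrix
$(c_{ij})$ with zero diagonal. After scaling, $|c_{ij}|=1$ for all $i\ne j$. By
$3$-transitivity the products $c_{ij}c_{jl}c_{li}$ with distinct $i,j,l$ are all
equal. They are real, since reversing the order of the indices conjugates them.
Changing the sign of the matrix if necessary, we may assume that they equal $1$.
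Rescale the basis so that $c_{1j}=1$ for $j>1$. Then $c_{ij}=1$ for all $i\ne j$,
and the image of $1+(c_{ij})$ is an invariant line.
\end{proof}

\begin{rem}\label{mc}
Let $s\in S$ and $\lambda=\e(s)$. The \emph{middle convolution} of a local system
$\FF$ on $B$ is the local system $\MC_\lambda(\FF)$ on $B$ with stalks
$$H^1\bigl(\P^1,\ j_*(\FF\otimes(z-t)^s)\bigr).$$
Here $j$ is the inclusion of $B\setminus\{t\}$ in the projective $z$-line, and
$(z-t)^s$ stands for the local system spanned by the branches of this function.
We use two facts (\cite{Katz}; see \cite[Theorem 1.1, \S2.1 and Theorem 2.4]{DR}).
\begin{itemize}
\item[(a)] If $\FF$ is irreducible of rank at least $2$, then $\MC_\lambda(\FF)$
is irreducible.
\item[(b)] Suppose that $\gamma_c$ acts semisimply on $\FF$. Then its eigenvalues
$\ne1$ on $\MC_\lambda(\FF)$ are the numbers $\lambda\xi\ne1$, where $\xi$ runs
over its eigenvalues $\ne1$ on $\FF$, counted with multiplicity.
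\end{itemize}
The stalk of $H_s$ at $t$ is the first cohomology of the projective $x$-line with
coefficients in the direct image of the system spanned by
$f_t^s=h^s(\phi-t)^s$. Pushing forward along the finite map $\phi$, we obtain
$$H_s\cong\MC_\lambda(\phi_*\MM),$$
where $\MM$ is spanned by the branches of $h^s$. For $c\in\Sigma$ the polynomial
$h$ does not vanish at the roots of $f_c$. So $\gamma_c$ acts on $\phi_*\MM$ as a
permutation matrix whose cycle lengths are the multiplicities of these roots.
\end{rem}

\begin{thm}\label{irreducible}
Every $W_s$ is an irreducible local system.
\end{thm}

\begin{proof}
If $\phi_*\MM$ is irreducible, then so is $H_s$, and $W_s=H_s$. Otherwise Lemma
\ref{induced} and Remark \ref{mc}(a) show that $H_s$ is the sum of an irreducible
system and $\MC_\lambda(\KK)$, where $\KK\subset\phi_*\MM$ has rank one. The
system $\KK$ is spanned by $\prod_{c\in\Sigma}(z-c)^{r_c}$ for some $r_c\in\Q$.
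Put $r_\infty=-s-\sum_{c\in\Sigma}r_c$, and let $m_c$ be the denominator of $r_c$.

By adjunction $\phi^*\KK\cong\MM$. This means that
$\prod_{c\in\Sigma\cup\{\infty\}}f_c^{r_c}$ is single-valued, so each $f_c$ is an
$m_c$th power. By Lemma \ref{powers} the $m_c$ are pairwise coprime. Hence their
product is the denominator of $s$, and each $m_c$ divides the index of $f_c$. The
number $l$ of points $c$ with $m_c>1$ is therefore $1$ or $2$. If $l=2$, then we
are in case (ii) and $Z_s\ne0$ by Lemma \ref{torus}(i).

The system $\KK\otimes(z-t)^s$ has nontrivial monodromy at exactly $l+1$ points,
so $\MC_\lambda(\KK)$ has rank $l-1$. Thus $H_s$ is irreducible if $l=1$. If $l=2$,
then $H_s=Z_s\oplus W_s$ has length two, and $W_s$ is irreducible.
\end{proof}

\section{Endomorphism algebras}
In case (i) put $A=J(C_{f,N})$. In case (ii) let $A$ be the complement of
$\pi^*J(X)$ in $J(C_{f,N})$. Then $A$ extends to an abelian scheme over $B$ with
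first cohomology $\bigoplus_sW_s$. All its $K_a$-endomorphisms are defined over a
finite unramified covering of $B$.

Identify the semisimple algebra $\EE=\End^0(A)\otimes\C$ with the algebra of
operators that it induces on a stalk of $\bigoplus_sW_s$. The group $\Pi$ acts on
$\EE$ by conjugation, through a finite quotient. The flat continuation of an
element of $\EE$ preserves the Hodge decomposition at every point of $B$.

Let $p_s\in\EE$ be the projector onto $W_s$, and put
$$D_s=p_s\EE p_s\subset\End_\C(W_s).$$
This algebra is semisimple, and $D_s^\Pi=\C$ by Theorem \ref{irreducible}. If $s$
has denominator $d$, then $p_s$ is a polynomial in $\delta_N$ with coefficients
in $\Q(\zeta_d)$. So $D_s$ and the action of $\Pi$ on it are defined over
$\Q(\zeta_d)$. An automorphism of $\C$ that sends $\zeta_N$ to $\zeta_N^j$, acting
on the second factor of $\End^0(A)\otimes\C$, sends $p_s$ to $p_{\{js\}}$.

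\begin{thm}\label{local}
Let $s\in S$ satisfy $s>1/n$, and let $c\in\Sigma$. Then every eigenvalue
$\omega$ of $\gamma_c$ on $D_s$ satisfies
$$\ang(\omega)\le\max(0,\ s-1/e_c).$$
\end{thm}

\begin{proof}
Extend each $\theta\in D_s$ by zero on $Z_s$ and continue it flatly. Its adjoint
$\theta^*$ is also flat and preserves the Hodge decomposition. The eigenvalues of
$\theta^*\theta$ on $H_s^{1,0}$ vary continuously in a fixed finite set. Hence the
operator norm of $\theta$ on $H_s^{1,0}$, taken with respect to the hermitian
form, does not depend on $t$.

The elements for which this norm is zero form a $\Pi$-stable ideal $I$ of $D_s$.
The subspace $IW_s$ is $\Pi$-stable and lies in $W_s^{0,1}$, which is a proper
subspace by \eqref{ws}. By Theorem \ref{irreducible}, $I=0$.

Next we compare two norms on $H_s^{1,0}$. For $P$ as in \eqref{forms}, let $|P|$
be the Euclidean norm of its vector of coefficients. Up to a constant factor, the
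hermitian form takes on $Pf_t^{-s}dx$ the value
$$\|P\|_t^2=\int_\C|P|^2|f_t|^{-2s}\,d\mu,$$
where $\mu$ is Lebesgue measure. Put $\tau=t-c$, and fix $\varepsilon$ with
$0<\varepsilon\le1/e_c$ and $\varepsilon<s$. We claim that for small $\tau\ne0$
\begin{equation}\label{norms}
|P|\ll\|P\|_t\ll|\tau|^{\varepsilon-s}|P|,
\end{equation}
with constants independent of $P$ and $\tau$.

The lower bound follows by integrating over the unit disc only. For the upper
bound, choose small discs around the roots of $f_c$. Outside them
$|f_t|\gg(1+|x|)^n$, so this region contributes $O(|P|^2)$. Near a root of
multiplicity $e\le e_c$, the polynomial $h$ does not vanish and $z=\phi(x)-c$ is
the $e$th power of a local coordinate. Up to a constant, the corresponding disc
contributes at most $|P|^2$ times
$$\int_{|z|<1}|z-\tau|^{-2s}|z|^{2/e-2}\,d\mu
\le\int_\C|z-\tau|^{-2s}|z|^{2\varepsilon-2}\,d\mu.$$
The last integral converges because $0<\varepsilon<s<1$. By scaling, it is a
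constant multiple of $|\tau|^{2\varepsilon-2s}$. This proves \eqref{norms}.

Now let $\theta\ne0$ be an eigenvector of $\gamma_c$ with eigenvalue $\omega$. Let
$\Theta(\tau)$ be its matrix in the single-valued holomorphic frame
$x^if_t^{-s}dx$, $0\le i<n_s$, of $H_s^{1,0}$. This matrix is holomorphic in $\tau$
and is multiplied by $\omega^{\pm1}$ when $\tau$ goes around $0$. The operator norm
of $\theta$ is a nonzero constant, so \eqref{norms} gives
$$|\tau|^{s-\varepsilon}\ll|\Theta(\tau)|\ll|\tau|^{\varepsilon-s}.$$
It follows that $\Theta(\tau)=\tau^\nu(\Theta_0+O(\tau))$, where $\Theta_0\ne0$,
$\e(\nu)=\omega^{\pm1}$ and $|\nu|\le s-\varepsilon$. Finally let $\varepsilon$
tend to $\min(s,1/e_c)$.
\end{proof}

\begin{thm}\label{scalar}
We have $D_s=\C$ for all $s\in S$.
\end{thm}

\begin{proof}
Let $d$ be the denominator of $s$. The space $H_s$ is pulled back from $C_{f,d}$,
so every element of $D_s$ is induced by an element of
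$\End^0(J(C_{f,d}))\otimes\C$. If $d$ is a prime power, the assertion therefore
follows from the theorem of Zarhin and Xue, that is, from Theorem
\ref{exponents}, (i)$\Rightarrow$(ii).

Suppose that $d$ is not a prime power. The dimension of $D_s$ depends only on
$d$, so we may choose $s$ as in Lemma \ref{gap}. Then $s-1/n\le1/3$, with equality
only if $n=d=12$.

We first record the Hodge numbers $(\dim W_s^{1,0},\dim W_s^{0,1})$ when $d=12$
and $n\le12$. Here $s=5/12$. If $Z_s\ne0$, then the pencil contains a cube and a
fourth power, and $Z_s$ has type $(0,1)$ because $1-s=1/3+1/4$. One of these two
members has degree $n$, so $n$ is $8$, $9$ or $12$. From \eqref{forms} we get
$$\begin{array}{c|cccccc}
n&7&8&9&10&11&12\\ \hline
Z_s=0&(2,4)&(3,4)&(3,5)&(4,5)&(4,6)&(4,6)\\
Z_s\ne0&&(3,3)&(3,4)&&&(4,5)
\end{array}$$

\emph{Step 1.} We show that $\Pi$ cannot permute a set of $l\ge2$ nonzero
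orthogonal idempotents of $D_s$ with sum $1$. Such an action would be transitive,
since $D_s^\Pi=\C$. So $l$ would divide both Hodge numbers of $W_s$. Some
$\gamma_c$ would have a cycle of length at least $2$ on the idempotents. A cycle
of length $3$ gives an eigenvalue of angle $1/3$, and any other nontrivial cycle
gives an eigenvalue of larger angle. By Theorem \ref{local} we would get $n=d=12$
and $l\ge3$, which contradicts the table.

Applying this to the minimal central idempotents, we find that
$D_s\cong\M_m(\C)$ for some $m$. This $m$ divides both Hodge numbers. The group
$\Pi$ acts through a finite subgroup of $\PGL_m(\C)$, whose preimage in
$\SL_m(\C)$ is irreducible and, by the previous paragraph, primitive. Suppose
that $m\ge2$.

\emph{Step 2.} The image of $\Pi$ in $\PGL_m(\C)$ is not cyclic, so at least two
of the $\gamma_c$ act nontrivially. By Lemma \ref{powers}, at most one $c$ has
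$e_c=n$. Fix $c$ with $e_c<n$ such that $\gamma_c$ acts nontrivially. Its
eigenvalues on $D_s$ are the quotients of the eigenvalues of a lift to
$\SL_m(\C)$. By Lemma \ref{arc} and Theorem \ref{local}, one of them, say
$\omega$, satisfies
\begin{equation}\label{squeeze}
1/6<\ang(\omega)\le s-1/e_c<s-1/n.
\end{equation}
Lemma \ref{gap} now gives $n\le d$ and $d\in\{10,12,18,30\}$. The conjugates of
$\omega$ over $\Q(\zeta_d)$ are also eigenvalues of $\gamma_c$ on $D_s$. So they
all have angle $<s-1/d$.

For $d=10,18,30$ this bound is $1/5$, $2/9$, $1/5$ respectively. Lemma
\ref{roots}(ii) gives $\omega^L=1$ with $L=30,18,30$ respectively. But no multiple
of $1/30$ lies strictly between $1/6$ and $1/5$, and no multiple of $1/18$ lies
strictly between $1/6$ and $2/9$. Hence $d=12$, and \eqref{squeeze} gives
$5\le e_c<n$. By the table, either $m=3$, $n=8$ and $Z_s\ne0$, or $m=2$ and
$Z_s=0$.

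\emph{Step 3.} Suppose that $m=3$. The cube in the pencil has degree less than
$8$, so it is $h$. The member $f_c$ has a root of multiplicity $5$, $6$ or $7$, so
it is not the fourth power. The fibres of $\phi$ corresponding to the fourth
power, to $h$ and to $f_c$ have at most $2$, $3$ and $4$ points. They contribute
at least $6+5+4$ to the ramification divisor, whose degree is $14$. This is
impossible.

\emph{Step 4.} Suppose that $m=2$. The image of $\Pi$ in $\PGL_2(\C)$ is
tetrahedral, octahedral or icosahedral, so $\omega$ has order $2$, $3$, $4$ or $5$.
All its conjugates over $\Q(\zeta_{12})$ have angle $<1/3$, so the order is $4$.
The action of $D_s$ gives a factorization $H_s=\C^2\otimes H'$ in which $\gamma_c$
acts as a tensor product. Thus the eigenvalues of $\gamma_c$ on $H_s$ split into
pairs with quotient $\sqrt{-1}$, and the sum of their squares is zero.

Let $l_1,\dots,l_r$ be the multiplicities of the roots of $f_c$. Then $r\ge2$ and
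all $l_i<12$. Put $\lambda=\e(5/12)$. By Remark \ref{mc}, the eigenvalues $\ne1$ of
$\gamma_c$ on $H_s$ are the $n-r$ numbers $\lambda\xi$, where $\xi$ runs over the
nontrivial $l_i$th roots of unity for each $i$. Hence
$$\lambda^2\Bigl(\sum_{l_i\le2}l_i-r\Bigr)+(\dim H_s-n+r)=0.$$
Since $\lambda^2$ is not real, both brackets vanish. The second forces $r=2$ and
$\dim H_s=n-2$, so $n=12$. The first then forces $\{l_1,l_2\}=\{2,10\}$. But now
every quotient of two eigenvalues is a tenth root of unity, and $\sqrt{-1}$ is
not. This contradiction shows that $m=1$.
\end{proof}

\begin{lem}\label{distinct}
If $s,s'\in S$ are distinct, then $p_{s'}\EE p_s=0$.
\end{lem}

\begin{proof}
Suppose not. Then $p_{\{js'\}}\EE p_{\{js\}}\ne0$ for every $j$ prime to $N$. By
Theorem \ref{scalar} these two projectors are primitive idempotents of the
semisimple algebra $\EE$. So some element of $\EE$ maps $W_{\{js\}}$ isomorphically
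onto $W_{\{js'\}}$, and
$$w_{\{js\}}=w_{\{js'\}}.$$
By \eqref{ws}, $|\{js\}-\{js'\}|<2/n\le2/7$. Lemma \ref{roots}(i) shows that $s-s'$
has denominator $4$ or $6$. Therefore $n\le11$, and for all $j$ prime to $N$
\begin{equation}\label{apart}
|\{js\}-\{js'\}|\ge1/6>1/n.
\end{equation}

We may assume that $s<s'$. Then $n_s<n_{s'}$ and $n_{1-s'}<n_{1-s}$, whereas
$w_s=w_{s'}$ and $w_{1-s'}=w_{1-s}$. Hence $Z_{s'}$ and $Z_{1-s}$ are nonzero, and
neither $s$ nor $s'$ has a prime power as its denominator.

If one of the denominators were at least $n$, we could choose $j$ so that one of
$\{js\}$, $\{js'\}$ is at most $1/n$. By \eqref{ws} the other would also be at
most $1/n$, contrary to \eqref{apart}. So both denominators lie in $\{6,10\}$. But
then $s-s'$ has odd denominator, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pencil}]
By Theorem \ref{scalar} and Lemma \ref{distinct},
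$\EE=\bigoplus_{s\in S}\C p_s$. Hence $\End^0(A)$ is generated by $\delta_N$ and is
isomorphic to $\prod_{d\mid N,\,d>1}\Q(\zeta_d)$. This proves (i).

In case (ii), $J(C_{f,N})$ is isogenous over $K_a$ to $J(X_{a,b})\times A$. The
simple factor of $A$ with endomorphism algebra $\Q(\zeta_d)$ has dimension at
least $(n-3)\varphi(d)/2$, so it is not of CM-type. Since $J(X_{a,b})$ is of
CM-type, there are no nonzero homomorphisms between $J(X_{a,b})$ and $A$. This
proves (ii).
\end{proof}

\begin{cor}
Let $f$ be as in Theorem \ref{pencil}, and let $N$ be prime to $n$. Then
$$\End(J(C_{f,N}))=\Z[\delta_N]\cong\Z[T]/(1+T+\dots+T^{N-1}).$$
\end{cor}

\begin{proof}
All members but one have degree $n$, and hence index $1$. So \eqref{star} holds.
For $N$ prime to $n$, the intersection of $\End(J(C_{f,N}))$ with $\Q[\delta_N]$ is
$\Z[\delta_N]$ by \cite[Corollary 1.2]{WXY}.
\end{proof}

\begin{ex}\label{small}
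Let $n=5$ or $6$, let $f=x^n-x-t$, and let $N=6$. Then $\Gal(f)=\Sn$, and only the
constant member has index $>1$. However $n_{1/6}=0$, so the four-dimensional
spaces $H_{1/6}$ and $H_{5/6}$ have pure types $(0,1)$ and $(1,0)$. Every
$\Q(\zeta_6)$-linear endomorphism of the corresponding part of the rational
cohomology therefore preserves the Hodge decomposition. So $\End^0(J(C_{f,6}))$
contains $\M_4(\Q(\zeta_6))$, and Theorem \ref{pencil} fails in these two degrees.
\end{ex}

\end{document}
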